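\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\mathbf{w}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\im}{im}

\title{Syzygies and invariance of the knot Floer cube of resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Gilmore's theorem that the knot Floer cube of resolutions is invariant under braid-like Reidemeister moves II and III and conjugation, away from the basepoint. We show that the non-local relations correspond to the syzygies between two monomials in a Bott--Samelson bimodule. They can therefore be defined in any bimodule, with no reference to a diagram, and every bimodule map preserves them. The proof works over the integers and never examines a non-local relation near a Reidemeister move.
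\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ozsv\'ath and Szab\'o \cite{OS} showed that knot Floer homology can be computed from a cube of resolutions of a closed braid with a basepoint. At each corner of the cube is a polynomial ring modulo relations of two kinds. The local relations are twisted versions of those in HOMFLY-PT homology \cite{KR,Kh}. The non-local relations, one for each set of vertices in the resolved diagram, depend on the whole diagram.

Gilmore \cite{G} adapted the construction to \emph{layered braid diagrams} $D$, obtaining a complex $C(D)$ over $\cR=\Z[t^{-1},t]$, and proved the following result algebraically.

\begin{theorem}[Gilmore]
\label{thm:intro}
Braid-like Reidemeister moves II and III and conjugations that avoid the basepoint change $C(D)$ only by chain homotopy equivalence and by twisting with endomorphisms $t\mapsto t^i$ of $\cR$.
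\end{theorem}

\noindent The precise statement is Theorem~\ref{thm:main}. Gilmore's proof establishes direct sum decompositions of the algebras near each move. Much of its length goes into sorting the non-local relations by how they meet the move and following each class through these decompositions.

The purpose of this paper is to remove that analysis. Let $b$ be the number of strands, let $P=\Z[z_1,\dots,z_b]$, and write $z_S=\prod_{p\in S}z_p$. For any $P$-bimodule $M$, define
\begin{equation}
\label{eq:Phi}
\Phi(M)=\frac{\cR\otimes_\Z M}{\bigl\langle\, m-t^{|S|}m' \;:\; S\subseteq\{1,\dots,b-1\},\ \ m,m'\in M,\ \ z_S\,m=m'z_S\,\bigr\rangle},
\end{equation}
where the brackets denote the $\cR$-span. A bimodule map takes solutions of $z_Sm=m'z_S$ to solutions, so $\Phi$ is an additive functor. We prove that if $D$ is the closure of a braid word $\beta$ of length $\ell$, then $C(D)$ is $\Phi$ of the Rouquier complex of $\beta$, with $t$ replaced by $t^\ell$. The main step, Lemma~\ref{lem:syz}, solves the equation $z_Sm=m'z_S$ one layer at a time by comparing coefficients in a free module of rank two. The Reidemeister moves then become statements about bimodules on two or three strands, which we also prove in full.

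The closest earlier work is that of Beliakova, Putyra, Robert and Wagner \cite{BPRW1,BPRW2}. By rescaling variables, as we do below, they identify Gilmore's algebras with quotients of the quantum Hochschild homology \cite{BPW} of Soergel bimodules. They extend the non-local relations to all annular webs and check that the maps induced by quantum annular foams preserve them. Invariance under braid moves can then be deduced from the invariance of the foam-valued complex; this is the shortest previous route that we know. The idea of making the algebras functorial is thus theirs. What is new here is that the relations are given by \eqref{eq:Phi}, so that functoriality needs no checking, and webs, foams and categorical traces are not used. Lemma~\ref{lem:syz} also has a precursor in Gilmore's description of the non-local ideal as an ideal quotient in the edge ring \cite{G2}, which is proved with Gr\"obner bases, over Laurent series with coefficients in a field. We do not rely on any of these results.

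The braid relations for the complexes of bimodules are due to Rouquier \cite{R}; see Krasner \cite{Kr} for integer coefficients. Our argument for move II is the usual one, as in \cite{KR,G}. For move III we combine the fork slide of colored link homology (see \cite{MSV}) with a comparison of mapping cones in the manner of Bar-Natan \cite{BN}. As in Theorem~\ref{thm:intro}, we make no claim about stabilization or about moving the basepoint through a crossing.

Section~\ref{sec:def} recalls the complex and states the theorem. Section~\ref{sec:nonlocal} computes the syzygies, and Section~\ref{sec:biv} uses them to express $C(D)$ through $\Phi$. Sections~\ref{sec:R2}, \ref{sec:R3} and~\ref{sec:conj} treat the three moves.

\section{Definitions: Layered Diagrams and Their Cubes}
\label{sec:def}

Let $\beta=\sigma_{i_1}^{\pm1}\cdots\sigma_{i_\ell}^{\pm1}$, with $\ell\ge1$, be a braid word on $b$ strands, drawn from bottom to top. Number the strands from $1$ (nearest the braid axis) to $b$ (outermost). The \emph{layered braid diagram} $D$ of $\beta$ is its closure, with a basepoint on the closing arc of strand $b$. Its $j$th layer consists of the $j$th crossing and a bivalent vertex on each of the other $b-2$ strands.

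The edges on strand $p$ entering and leaving layer $j$ are labeled $x_{j-1,p}$ and $x_{j,p}$. Thus $x_{\ell,p}=x_{0,p}$ for $p<b$, while $x_{\ell,b}$ ends at the basepoint and the \emph{initial edge} $x_0=x_{0,b}$ starts there.

A crossing is \emph{singularized} by replacing it with a 4-valent vertex, and \emph{smoothed} by replacing it with two parallel strands, each carrying a bivalent vertex. For $I=(\epsilon_1,\dots,\epsilon_\ell)\in\{0,1\}^\ell$, the resolution $D_I$ singularizes the positive crossings with $\epsilon_j=0$ and the negative crossings with $\epsilon_j=1$, and smooths the others.

\subsection{Algebra of a resolution}

It will be useful to let each vertex $v$ carry an integer \emph{weight} $w_v\geq0$; the weights play the role of the framings in \cite{G2}. For a weighted graph $G$ such as $D_I$, let $\cA(G)$ be the polynomial ring over $\cR$ on the edges of $G$, modulo the following relations.
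\begin{enumerate}
\item At a bivalent vertex $v$ with incoming edge $c$ and outgoing edge $a$, the local relation $t^{w_v}a-c$.
\item At a 4-valent vertex $v$ with incoming edges $c,c'$ and outgoing edges $a,a'$, the local relations
\[
t^{w_v}(a+a')-(c+c')\qquad\text{and}\qquad t^{2w_v}aa'-cc'.
\]
\item For each set $V$ of vertices, the non-local relation
\[
t^{\wt(V)}\Out(V)-\In(V).
\]
Here $\Out(V)$ is the product of the edges from $V$ to its complement, $\In(V)$ is the product of the edges from the complement to $V$, and $\wt(V)$ is the sum of the weights in $V$, with 4-valent vertices counted twice. The basepoint always lies in the complement.
\end{enumerate}
The non-local relations are those of \cite{OS} and of the definition by subsets in \cite[Section~3]{G}. We will not need the equivalent descriptions by cycles and regions given there.

\subsection{Differential}

Given $w=(w_1,\dots,w_\ell)$, assign weight $w_j$ to all vertices in layer $j$ and set
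\[
C(D;w)=\bigoplus_{I\in\{0,1\}^\ell}\cA(D_I).
\]
The component of the differential that changes $\epsilon_j$ from $0$ to $1$ is $(-1)^{\epsilon_1+\dots+\epsilon_{j-1}}$ times the following map. If the $j$th letter is $\sigma_i$, it is the quotient map. If the $j$th letter is $\sigma_i^{-1}$, it is multiplication by $t^{w_j}x_{j,i}-x_{j-1,i+1}$. (The proof of Proposition~\ref{prop:main} shows in passing that these maps are well defined.) Gilmore's complex is $C(D)=C(D;1,\dots,1)$.

\subsection{Gradings}

Write $|I|=\sum_j\epsilon_j$. Let $m_-$ be the number of negative crossings of $D$, and $m_\times$ the number of 4-valent vertices of $D_I$. In the Alexander grading, $t$ has degree $0$, edges have degree $-1$, and $\cA(D_I)$ is shifted up by
\begin{equation}
\label{eq:shift}
\tfrac12(1-b)+\tfrac12\bigl(m_\times+|I|-m_-\bigr).
\end{equation}
We place $\cA(D_I)$ in homological degree $|I|-m_-$. With the unnormalized degree $|I|$ of \cite{G}, move II would shift the homological grading by one.

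\subsection{Invariance}

In terms of words, moves II and III replace a subword by another that represents the same braid. We also allow distant letters to be interchanged. Conjugation away from the basepoint carries a letter $\sigma_i^{\pm1}$ with $i\le b-2$ from one end of the word to the other.

For a ring homomorphism $\psi\colon\cR\to\cR'$, the \emph{twisting} of a complex $C$ is $\psi C=C\otimes_{(\cR,\psi)}\cR'$. Let $\psi_i\colon\cR\to\cR$ send $t$ to $t^i$, and write $\simeq$ for chain homotopy equivalence.

\begin{theorem}
\label{thm:main}
Suppose that a finite sequence of these moves relates layered braid diagrams $D$ and $D'$, which have $\ell$ and $\ell'$ layers. Then some complex $C(D,D')$ of graded $\cR[x_0]$-modules satisfies
\[
C(D)\simeq\psi_\ell\, C(D,D')\qquad\text{and}\qquad C(D')\simeq\psi_{\ell'}\,C(D,D')
\]
as complexes of graded $\cR[x_0]$-modules, where $x_0$ acts as the initial edge.

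Moreover, let $\cR'=\cR[t^{1/\ell'}]$, and let $\theta=\psi_\ell\psi_{\ell'}^{-1}\colon\cR\to\cR'$ send $t$ to $t^{\ell/\ell'}$. Then $C(D)\otimes_\cR\cR'\simeq\theta\,C(D')$ as complexes of graded $\cR'[x_0]$-modules.
\end{theorem}

\section{Non-local Relations as Syzygies}
\label{sec:nonlocal}

Grade $P=\Z[z_1,\dots,z_b]$ by $\deg z_p=-1$. All bimodules will be graded. Let $P_i\subset P$ be the subring of polynomials symmetric in $z_i$ and $z_{i+1}$, and let $B_i=P\otimes_{P_i}P$.

Cut a resolution open along the ray from the braid axis through the basepoint. This gives a graph $\Gamma$ with $\ell$ layers, $b$ bottom endpoints and $b$ top endpoints. Label its edges $z_{j,p}$, for $0\le j\le\ell$ and $1\le p\le b$, and put $z_{j,S}=\prod_{p\in S}z_{j,p}$. Let $B(\Gamma)$ be the quotient of $\Z[z_{j,p}]$ by the local relations with $t=1$. It is a $P$-bimodule on which $z_p$ acts as $z_{0,p}$ from the left and as $z_{\ell,p}$ from the right. As such it is the tensor product over $P$ of one factor for each layer: $P$ for a smoothed layer, and $B_i$ for a layer singularized on strands $i$ and $i+1$. We allow $\ell=0$, in which case $B(\Gamma)=P$.

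Let $\Gamma^+$ be $\Gamma$ with one more layer on top. If that layer is smoothed, then $B(\Gamma^+)=B(\Gamma)$. If it has a 4-valent vertex with incoming edges $c,c'$ and outgoing edges $a,a'$, then $a+a'=c+c'$ and $aa'=cc'$, and
\begin{equation}
\label{eq:free}
B(\Gamma^+)=\frac{B(\Gamma)[a]}{\bigl((a-c)(a-c')\bigr)}.
\end{equation}
So both $\{1,a\}$ and $\{1,a'\}$ are bases of $B(\Gamma^+)$ over $B(\Gamma)$. The same holds for a layer added at the bottom. Hence $B(\Gamma)$ is free over $\Z[z_{j,1},\dots,z_{j,b}]$ for each $j$, and no edge is a zero divisor.

For $S,T\subseteq\{1,\dots,b\}$, define the $B(\Gamma)$-module
\[
\Syz_{S,T}(\Gamma)=\bigl\{(m,m')\in B(\Gamma)^2\;:\;z_{0,S}\,m=z_{\ell,T}\,m'\bigr\}.
\]
Let $U$ be a set of vertices of $\Gamma$, endpoints allowed. We say that $U$ has \emph{type} $(S,T)$ if its bottom endpoints are those indexed by $S$ and its top endpoints are those indexed by $T$. As before, $\In(U)$ and $\Out(U)$ are the products of the edges entering and leaving $U$.

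\begin{lemma}
\label{lem:syz}
The module $\Syz_{S,T}(\Gamma)$ is generated by the pairs $\bigl(\In(U),\Out(U)\bigr)$, where $U$ has type $(S,T)$.
\end{lemma}

\begin{proof}
We first check that these pairs are syzygies. Let $e$ be the product of the edges with both ends in $U$. At each vertex other than an endpoint, the incoming edges and the outgoing edges have the same product. Let $\pi$ be the product of these common values over all such vertices of $U$. Multiplying all edges with tail in $U$ gives $e\Out(U)=z_{0,S}\,\pi$, and multiplying all edges with head in $U$ gives $e\In(U)=z_{\ell,T}\,\pi$. Since $e$ is not a zero divisor, $z_{0,S}\In(U)=z_{\ell,T}\Out(U)$.

We prove that they generate by induction on $\ell$, for all $T$ at once. If $\ell=0$, the only pair is $(z_{T\setminus S},z_{S\setminus T})$, and it generates by unique factorization in $P$.

Assume the result for $\Gamma$, and let $N\subseteq\Syz_{S,T}(\Gamma^+)$ be the submodule generated by the pairs for $\Gamma^+$. Call a set $T'$ of strands \emph{even} if it does not contain exactly one of the two strands through a 4-valent vertex of the new layer. Suppose that $T'$ is even and that $U$ has type $(S,T')$ in $\Gamma$. Replace the top endpoints in $U$ by the vertices of the new layer on the strands in $T'$, and adjoin the top endpoints of $\Gamma^+$ indexed by $T$. The resulting set has type $(S,T)$. It is entered and left by the same edges as $U$, together with the new top edges indexed by $T\setminus T'$ and $T'\setminus T$, respectively. By the inductive hypothesis,
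\begin{equation}
\label{eq:extend}
\bigl(n\,z_{\ell+1,T\setminus T'},\ n'\,z_{\ell+1,T'\setminus T}\bigr)\in N
\quad\text{for $T'$ even and }(n,n')\in\Syz_{S,T'}(\Gamma).
\end{equation}

If $T$ is even, then $z_{\ell+1,T}=z_{\ell,T}$. Since $B(\Gamma^+)$ is free over $B(\Gamma)$, the module $\Syz_{S,T}(\Gamma^+)$ is generated by $\Syz_{S,T}(\Gamma)$, which lies in $N$ by \eqref{eq:extend} with $T'=T$.

Otherwise, in the notation of \eqref{eq:free}, we may assume that $T$ contains the strand of $a$ but not that of $a'$. Let $T_+$ and $T_-$ be the even sets obtained from $T$ by adding the strand of $a'$ and by removing the strand of $a$. Then $z_{\ell+1,T}=z_{\ell,T_-}a$ and $z_{\ell,T_-}aa'=z_{\ell,T_+}$. Given $(m,m')\in\Syz_{S,T}(\Gamma^+)$, expand $m$ in one basis and $m'$ in the other:
\[
m=m_++m_-a,\qquad m'=m_+'a'+m_-',\qquad m_\pm,m'_\pm\in B(\Gamma).
\]
The equation $z_{0,S}\,m=z_{\ell+1,T}\,m'$ becomes
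\[
z_{0,S}\,m_++(z_{0,S}\,m_-)\,a=z_{\ell,T_+}m_+'+(z_{\ell,T_-}m_-')\,a.
\]
Comparing coefficients of $1$ and $a$ gives $(m_\pm,m'_\pm)\in\Syz_{S,T_\pm}(\Gamma)$. Therefore
\[
(m,m')=(m_+,\,m_+'a')+(m_-a,\,m_-')
\]
lies in $N$, by \eqref{eq:extend} with $T'=T_+$ and with $T'=T_-$.
\end{proof}

For example, let $b=2$ and let $\Gamma$ be a single singularized layer. Then $\Syz_{\{1\},\{1\}}(\Gamma)$ is generated by $(z_{1,1},z_{0,1})$ and $(z_{0,2},z_{1,2})$. Set $z_{j,p}=t^jx_{j,p}$. In \eqref{eq:Phi}, the first pair closes the inner strand, and the second gives the non-local relation $x_{0,2}=t^2x_{1,2}$.

\section{Removing Bivalent Vertices and Weights}
\label{sec:biv}

\begin{obs}
\label{obs:erase}
Let $v$ be a bivalent vertex of weight zero in $G$ whose two edges are distinct. Let $\overline G$ be obtained by erasing $v$ and merging these edges. Then $\cA(G)=\cA(\overline G)$.
\end{obs}

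\begin{proof}
The local relation at $v$ identifies both edges with the merged edge $e$. Let $V$ be a set of vertices of $\overline G$, with non-local relation $r$. If exactly one end of $e$ lies in $V$, then $V$ and $V\cup\{v\}$ both give the relation $r$ in $G$. Otherwise the one that puts $v$ on the same side as the ends of $e$ gives $r$, and the other gives $er$.
\end{proof}

We now define the Rouquier complexes. Let $\mu\colon B_i\to P$ be multiplication, and let
\[
\Delta=1\otimes z_i-z_{i+1}\otimes1=z_i\otimes 1-1\otimes z_{i+1}\in B_i.
\]
The quadratic relation in \eqref{eq:free} says that $\Delta z_i=z_i\Delta$. Thus $\Delta$ commutes with $P=P_i[z_i]$, and $1\mapsto\Delta$ is a bimodule map $P\to B_i$. Writing $\{k\}$ for an upward shift of the grading by $k$, set
\[
F_i=\Bigl[B_i\{\tfrac12\}\xrightarrow{\ \mu\ }P\{\tfrac12\}\Bigr],\qquad
F_i^{-1}=\Bigl[P\{-\tfrac12\}\xrightarrow{\ \Delta\ }B_i\{\tfrac12\}\Bigr],
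\]
with $B_i$ in homological degree $0$. For a word $\beta$, let $F(\beta)$ be the corresponding tensor product over $P$.

The denominator in \eqref{eq:Phi} is graded and is stable under left multiplication by $z_b$. Letting $x_0$ act in this way, we regard $\Phi$ as a functor to graded $\cR[x_0]$-modules. Define
\[
\cK(\beta)=\Phi\bigl(F(\beta)\bigr)\{\tfrac12(1-b)\}.
\]

\begin{prop}
\label{prop:main}
Let $D$ be the layered braid diagram of $\beta$, and let $h=w_1+\dots+w_\ell$. Then $C(D;w)\cong\psi_h\,\cK(\beta)$ as complexes of graded $\cR[x_0]$-modules. In particular, $C(D)\cong\psi_\ell\,\cK(\beta)$.
\end{prop}

\begin{proof}
Fix $I$ and let $\Gamma$ be $D_I$ cut open, so that $B(\Gamma)$ is the term of $F(\beta)$ indexed by $I$. By Lemma~\ref{lem:syz}, $\psi_h\Phi(B(\Gamma))$ is the quotient of the ring $\cR\otimes_\Z B(\Gamma)$ by the ideal generated by
\begin{equation}
\label{eq:rel}
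t^{h|S|}\Out(U)-\In(U),\qquad U\text{ of type }(S,S),\quad S\subseteq\{1,\dots,b-1\}.
\end{equation}

For each $p<b$, insert a bivalent vertex $v_p$ of weight zero on the closing arc of strand $p$ in $D_I$, and call the result $G$. By Observation~\ref{obs:erase}, $\cA(D_I)=\cA(G)$. The edges $x_{j,p}$ of $G$ correspond bijectively to those of $\Gamma$. Viewing $v_p$ as the two endpoints of strand $p$ glued together, we see that sets $V$ of vertices of $G$ correspond bijectively to the sets $U$ in \eqref{eq:rel}. The local relation at $v_p$ is also the non-local relation of $\{v_p\}$, so it may be omitted.

Put $h_j=w_1+\dots+w_j$ and substitute
\[
z_{j,p}=t^{h_j}x_{j,p}.
\]
Note that $z_{0,b}=x_0$. Up to units, the local relations in the layers of $G$ become those defining $B(\Gamma)$. If $U$ corresponds to $V$, then $\Out(U)=t^{\gamma}\Out(V)$ and $\In(U)=t^{\alpha}\In(V)$ for some $\gamma$ and $\alpha$. Here $\gamma-\alpha$ is the sum of $h_j$ over the edges $z_{j,p}$ with tail in $U$, minus the same sum over the edges with head in $U$. A vertex in layer $j$ contributes $w_j$ if it is bivalent and $2w_j$ if it is 4-valent. A bottom endpoint contributes $0$, and a top endpoint contributes $-h$. Hence $\gamma-\alpha=\wt(V)-h|S|$, and
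\[
t^{h|S|}\Out(U)-\In(U)=t^\alpha\bigl(t^{\wt(V)}\Out(V)-\In(V)\bigr).
\]
This proves that $\psi_h\Phi(B(\Gamma))\cong\cA(D_I)$.

Under these isomorphisms, $\mu$ induces the quotient map, and $\Delta$ in layer $j$ induces multiplication by
\[
z_{j,i}-z_{j-1,i+1}=t^{h_{j-1}}\bigl(t^{w_j}x_{j,i}-x_{j-1,i+1}\bigr).
\]
The sign in the tensor product differential differs from $(-1)^{\epsilon_1+\dots+\epsilon_{j-1}}$ by a sign depending only on $j$. So the two differentials in direction $j$ differ by a unit $u_j\in\cR$ independent of $I$, and rescaling the summand $I$ by $\prod_j u_j^{\epsilon_j}$ matches them.

Finally, the homological degrees agree. The second term of \eqref{eq:shift} is a sum over crossings, to which a smoothed negative crossing contributes $-\frac12$ and every other resolved crossing contributes $\frac12$. These are the shifts in $F_i^{\pm1}$.
\end{proof}

Since $\Phi$ is additive, it preserves homotopy equivalences. It is therefore enough to treat the Reidemeister moves at the level of $F(\beta)$.

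\section{Braid-like Reidemeister Move II}
\label{sec:R2}

\begin{lemma}
\label{lem:R2}
As complexes of graded bimodules, $F_i\otimes_PF_i^{-1}\simeq P\simeq F_i^{-1}\otimes_PF_i$.
\end{lemma}

\begin{proof}
The complex $E=F_i\otimes_PF_i^{-1}$ is
\[
B_i\xrightarrow{\ (1\otimes\Delta,\ \mu)\ }(B_i\otimes_PB_i)\{1\}\oplus P\xrightarrow{\ (\mu\otimes1,\ -\Delta)\ }B_i\{1\},
\]
in degrees $-1,0,1$. In $B_i\otimes_PB_i=P\otimes_{P_i}P\otimes_{P_i}P$, the elements $f\otimes1\otimes g$ span a subring $B\cong B_i$. Since $P=P_i\oplus P_iz_i$, the whole ring is free over $B$ on $1$ and $1\otimes z_i\otimes1$, and hence also on $1$ and
\[
\delta=1\otimes z_i\otimes1-1\otimes1\otimes z_{i+1}.
\]
The map $1\otimes\Delta$ is an isomorphism onto $B\delta$, and $\mu\otimes1$ restricts to an isomorphism on $B$. Thus $E^0=dE^{-1}\oplus B\oplus P$, and $d\colon B\to E^1$ is an isomorphism. Projecting the last summand along $B$ into $\ker d$ splits $E$ as the sum of a copy of $P$ and the contractible complexes $[E^{-1}\to dE^{-1}]$ and $[B\to E^1]$.

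Exchanging the left and right actions reverses tensor products and preserves both $\mu$ and $\Delta$. This gives the other equivalence.
\end{proof}

\section{Braid-like Reidemeister Move III}
\label{sec:R3}

Only three strands are involved, so we renumber them as $1,2,3$. We omit the overall shift $\{\frac12\}$ of each $F_i$. Let $X=F_1\otimes_PF_2$, that is,
\[
X=\Bigl[\,P\otimes_{P_1}P\otimes_{P_2}P\xrightarrow{\ (1\otimes\mu,\ \mu\otimes1)\ }B_1\oplus B_2\xrightarrow{\ (\mu,\ -\mu)\ }P\,\Bigr].
\]
Let $Q=P_1\cap P_2$, and consider the complex of $(P_2,P_1)$-bimodules
\[
Y=\Bigl[\,P_2\otimes_QP_1\xrightarrow{\ f\otimes g\,\mapsto\, fg\ }P\,\Bigr],
\]
in degrees $0$ and $1$. Define $\iota\colon Y\to X$ by $f\otimes g\mapsto f\otimes1\otimes g$ in degree $0$ and $k\mapsto(k\otimes1,\,1\otimes k)$ in degree $1$. This is a chain map of $(P_2,P_1)$-bimodules, because $P_1$ passes through the tensor sign in $B_1$ and $P_2$ passes through it in $B_2$.

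\begin{lemma}
\label{lem:fork}
The induced maps
\[
\iota_L\colon P\otimes_{P_2}Y\to X\qquad\text{and}\qquad\iota_R\colon Y\otimes_{P_1}P\to X
\]
are homotopy equivalences of complexes of $(P,P_1)$-bimodules and of $(P_2,P)$-bimodules, respectively.
\end{lemma}

\begin{proof}
Exchanging left with right and $z_1$ with $z_3$ interchanges the two statements (after negating the last term of $X$), so we consider only $\iota_L$. Its source is $[P\otimes_QP_1\to B_2]$. In this proof, bases are bases as left $P$-modules, and $z_p$ denotes the left action.

In $X^0$, put $u=1\otimes z_2\otimes1$, $v=1\otimes1\otimes z_3$ and $\eta=v-u$. By \eqref{eq:free}, $X^0$ has basis $1,u,v,uv$, and $(v-z_3)\eta=0$. This relation reads $v^2=uv+z_3\eta$, so $1,v,v^2,\eta$ is also a basis. Now $P_1=Q[z_3]$, and $z_3$ is a root of a monic cubic over $Q$, so $1,z_3,z_3^2$ span $P_1$ over $Q$. It follows that $\iota_L$ is injective in degree $0$, with image spanned by $1,v,v^2$. Thus
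\[
X^0=\im\iota_L\oplus P\eta.
\]
The summand $P\eta$ is stable under the right action of $P_1=Q[z_3]$, since $Q$ acts in the same way on both sides and $v\eta=z_3\eta$.

In degree $1$, we have $\iota_L(\xi)=(\mu(\xi)\otimes1,\ \xi)$ for $\xi\in B_2$. This is injective, and $B_1\oplus0$ is a complement to its image. Continuing to write $u=1\otimes z_2\in B_1$ and $v=1\otimes z_3\in B_2$, we compute
\[
d\eta=(z_3-u,\ v-z_2)=\iota_L(v-z_2)+(z_2-u,\ 0).
\]
Since $z_2-u$ and $1$ form a basis of $B_1$,
\[
X^1=\im\iota_L\oplus P\,d\eta\oplus P\,(1,0).
\]
The summand $P\,(1,0)$ is stable under the right action of $P_1$, and $d$ maps it isomorphically onto $X^2=P$. So, as a complex of $(P,P_1)$-bimodules, $X$ is the direct sum of $\im\iota_L$ and the contractible complexes $[P\eta\to P\,d\eta]$ and $[P\,(1,0)\to X^2]$.
\end{proof}

\begin{prop}
\label{prop:R3}
As complexes of graded bimodules,
\[
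F_1\otimes_PF_2\otimes_PF_1\simeq F_2\otimes_PF_1\otimes_PF_2.
\]
\end{prop}

\begin{proof}
The two sides are $X\otimes_PF_1$ and $F_2\otimes_PX$. Up to the same homological shift, they are the mapping cones of the action maps
\[
X\otimes_{P_1}P\to X\qquad\text{and}\qquad P\otimes_{P_2}X\to X.
\]
By Lemma~\ref{lem:fork}, $\iota_L\otimes1$ and $1\otimes\iota_R$ are homotopy equivalences of $P$-bimodule complexes from $P\otimes_{P_2}Y\otimes_{P_1}P$ to the sources of these two maps. Both composites to $X$ are $f\otimes y\otimes g\mapsto f\,\iota(y)\,g$. Hence both cones are homotopy equivalent to the cone of this one map.
\end{proof}

\section{Conjugation}
\label{sec:conj}

\begin{lemma}
\label{lem:conj}
If $\sigma=\sigma_i^{\pm1}$ with $i\le b-2$, then $\cK(\sigma\beta)\cong\cK(\beta\sigma)$ as complexes of graded $\cR[x_0]$-modules.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is not empty. Let $D$ and $D'$ be the diagrams of $\sigma\beta$ and $\beta\sigma$. In both, give weight $1$ to the first layer of $\beta$ and weight $0$ to all other layers. By Proposition~\ref{prop:main}, the resulting complexes are $\cK(\sigma\beta)$ and $\cK(\beta\sigma)$.

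Since $i\le b-2$, the layer of $\sigma$ meets strand $b$ in a bivalent vertex, which has weight zero. This vertex comes just after the basepoint in $D$ and just before it in $D'$. Erasing it from each gives the same weighted diagram, with the same initial edge. By Observation~\ref{obs:erase}, the two cubes have the same graded algebras and the same edge maps, apart from the signs determined by the order of the crossings. Multiplying the summand $(\epsilon_1,\dots,\epsilon_\ell)$ of the cube for $D$ by $(-1)^{\epsilon_1(\epsilon_2+\dots+\epsilon_\ell)}$ matches the signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|i-j|>1$, then $F_i\otimes_PF_j\cong F_j\otimes_PF_i$, because the two factors involve disjoint variables. With Lemma~\ref{lem:R2} and Proposition~\ref{prop:R3}, this accounts for all defining relations of the braid group. So the homotopy type of $F(\beta)$, and hence that of $\cK(\beta)$, depends only on the braid that $\beta$ represents. This covers every braid-like version of moves II and III, and Lemma~\ref{lem:conj} covers conjugation.

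Thus $\cK(\beta)\simeq\cK(\beta')$ for the words $\beta$ and $\beta'$ of $D$ and $D'$. Put $C(D,D')=\cK(\beta)$. By Proposition~\ref{prop:main},
\[
C(D)\cong\psi_\ell\,C(D,D')\qquad\text{and}\qquad C(D')\cong\psi_{\ell'}\,\cK(\beta')\simeq\psi_{\ell'}\,C(D,D').
\]
The last assertion of the theorem follows because $\theta\circ\psi_{\ell'}$ is $\psi_\ell$ followed by the inclusion $\cR\subset\cR'$.
\end{proof}

\end{document}
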